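\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{xpl}{Example}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\Y{\mathcal Y}
\def\N{\mathcal N}
\def\dbar{\bar\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Branched Covers, Ricci Pinching,\\ and Yamabe Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cyclic covers of any closed integral symplectic manifold, branched along Donaldson divisors of large degree, are shown to carry almost-K\"ahler metrics of uniformly bounded geometry which come arbitrarily close to being K\"ahler-Einstein. Such metrics therefore occur with every finitely presented fundamental group. In dimension four, we deduce that the difference between the Yamabe invariant of these covers and its Seiberg-Witten bound tends to zero.
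\end{abstract}

If $M$ is a minimal complex surface of general type, a theorem of LeBrun \cite{leb96} says that its Yamabe invariant is
\begin{equation}\label{formula}
\Y(M)=-4\pi\sqrt{2c_1^2(M)}.
\end{equation}
The upper bound for $\Y(M)$ comes from Seiberg-Witten theory. Thanks to Taubes \cite{taubes}, it holds for every symplectic $4$-manifold with $b_+>1$ and $c_1^2>0$. The lower bound comes from the K\"ahler-Einstein metrics of Aubin and Yau \cite{aubin,yau}, which have no known symplectic counterpart. How much of \eqref{formula} survives in the symplectic category is therefore a problem about constructing metrics. \c{S}uvaina \cite{suvaina} proved the formula for a class of rational blowdowns of K\"ahler surfaces, where a K\"ahler-Einstein orbifold is still at hand, but did not expect it to hold in general. For a recent problem in which the lack of a symplectic formula is felt, see \cite{mzz}.

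This article shows that \eqref{formula} becomes exact in the limit along a natural sequence of branched covers of an \emph{arbitrary} integral symplectic $4$-manifold. Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n\geq4$, and let $L\to X$ be a Hermitian line bundle with a unitary connection of curvature $-i\omega$. Put $\ell=c_1(L)$. A compatible almost-complex structure $J$ determines metrics $g=\omega(\cdot,J\cdot)$ and $g_k=kg$. Smooth sections $\xi_k$ of $L^k$, defined for all large $k$, will be called a \emph{Donaldson sequence} if, for some $J$ and some constants $C,\eta>0$,
\[
|\xi_k|+|\nabla\xi_k|+|\nabla^2\xi_k|\leq C,\quad
|\dbar\xi_k|+|\nabla\dbar\xi_k|\leq \frac{C}{\sqrt k},\quad
|\xi_k|+|\nabla\xi_k|\geq\eta
\]
with respect to $g_k$. Such sequences always exist \cite{donaldson,auroux}, and their zero sets are symplectic submanifolds when $k$ is large. Fix an integer $p\geq2$, and set
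\[
M_k=\{\zeta\in L^k~|~\zeta^{\otimes p}=\xi_{pk}\}.
\]
The projection $\varpi:M_k\to X$ is a $p$-fold cyclic cover, branched along $\Sigma_k=\xi_{pk}^{-1}(0)$. The manifold $M_k$ is symplectic, with
\begin{equation}\label{chern}
c_1(M_k)=\varpi^*\big(c_1(X)-(p-1)k\ell\big).
\end{equation}

\begin{main}\label{yamabe}
Suppose that $X$ has dimension $4$. Then, for every Donaldson sequence and every $p\geq2$,
\[
\lim_{k\to\infty}\left[\Y(M_k)+4\pi\sqrt{2c_1^2(M_k)}\,\right]=0.
\]
Equivalently,
\[
\Y(M_k)=-4\pi\sqrt{2p\,\ell^2}\left[(p-1)k-\frac{c_1(X)\cdot\ell}{\ell^2}\right]+o(1).
\]
\end{main}

The error here is additive, although $\Y(M_k)\to-\infty$. In particular, these Riemannian invariants determine both $[\omega]^2$ and $c_1(X)\cdot[\omega]$.

The proof depends on an approximate version of the Aubin-Yau theorem which holds in every dimension. Let $N_J$ be the Nijenhuis tensor of $J$, and let
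\[
\N(J)=\int_X|N_J|_g^2\,d\mu_g .
\]
We write $r$ for the Ricci tensor and $s$ for the scalar curvature.

\begin{main}\label{pinch}
There is a constant $C$, depending only on $n$ and $p$, with the following property. Let the covers $M_k\to X$ arise from any Donaldson sequence, and let $J$ be any compatible almost-complex structure on $X$. For all large $k$, the manifold $M_k$ carries a $\ZZ_p$-invariant almost-K\"ahler structure $(h_k,I_k,\omega_k)$, with first Chern class \eqref{chern} and with $[\omega_k]=(p-1)k\,\varpi^*[\omega]$, whose curvature tensor has norm at most $C$, whose injectivity radius is at least $1/C$, and which satisfies
\begin{align}
|r+h_k|+|\nabla I_k|&\leq Ck^{-1/2}\Big(\max_X|N_J|_g+o(1)\Big),\label{sup}\\
\int_{M_k}\big(|r+h_k|^2+|\nabla I_k|^2\big)\,d\mu&\leq Ck^{n-1}\big(\N(J)+o(1)\big).\label{ltwo}
\end{align}
\end{main}

This also settles a natural pinching question. Goldberg's conjecture \cite{goldberg}, proved by Sekigawa \cite{sekigawa} when $s\geq0$, predicts that a closed almost-K\"ahler Einstein manifold is K\"ahler. One may ask whether a closed almost-K\"ahler manifold of bounded geometry must at least have K\"ahler homotopy type when $r+h$ and $\nabla I$ are sufficiently small. The examples in \S\ref{yam} show that the answer is no in every even dimension $\geq4$. Indeed, these conditions place no restriction on the fundamental group. Branched covers were used in a similar spirit by Gromov and Thurston \cite{gt}, and later by Fine and Premoselli \cite{fpr}, but their constructions start from a locally symmetric metric and a totally geodesic branch locus.

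Both theorems are asymptotic. We do not decide whether \eqref{formula} holds exactly for an individual $M_k$, or whether $M_k$ admits an Einstein metric.

The proof of Theorem \ref{pinch} begins by repeating Donaldson's construction \cite{donaldson}, so as to make its constants independent of $J$ and its leading error proportional to $N_J$. We then solve a Monge-Amp\`ere equation on $M_k$. Equations of this type were solved on a fixed almost-Hermitian manifold by Chu, Tosatti and Weinkove \cite{ctw}, but we need estimates that are uniform as the diameter grows. These are obtained from the estimates of Cheng and Yau \cite{cy} on complete K\"ahler limit spaces. The idea of studying Donaldson sequences through their rescaled limits appears in the work of Mohsen \cite{mohsen}. To deduce Theorem \ref{yamabe}, we combine \eqref{ltwo} with a theorem of Evans \cite{evans}, according to which $\N(J)$ can be made arbitrarily small.

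\section{Divisors and the Nijenhuis Tensor}\label{div}

Fix a compatible $J$ on $X$, and set
\[
e_k(x)=k^{-1/2}|N_J(x)|_g+k^{-3/4}.
\]
A constant will be called \emph{universal} if it depends only on $n$, on $p$, and on the number of derivatives being estimated. Until \S\ref{yam}, the letters $C$ and $c$, with or without numerical indices, denote positive universal constants.

We write $T=O(a)$ to mean that, for every $m\geq0$, the derivatives of $T$ of order $m$ are bounded by a universal multiple of $a$ once $k$ is large enough. \emph{The threshold for $k$ may depend on $m$ and on $(X,\omega,J)$.} This lets the term $k^{-3/4}$ absorb any error of size $C_J/k$, where $C_J$ denotes a constant that need not be universal. Derivatives are taken with respect to $g_k$, or in the coordinates under discussion.

Let $d_k$ be the distance function of $g_k$. Since $|N_J|_g$ is Lipschitz, for large $k$ we have
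\begin{equation}\label{slow}
e_k(y)\leq\big(1+d_k(x,y)\big)\,e_k(x).
\end{equation}

\subsection{Adapted Coordinates}

Let $J_0$ and $\omega_0=\frac i2\sum dz^j\wedge d\bar z^j$ be the standard structures on $\CC^n$.

\begin{lem}\label{darboux}
For large $k$, each $x\in X$ is the center of a chart $\{|z|<k^{1/6}\}$ in which $k\omega=\omega_0$ and
\[
J-J_0=O\big(e_k(x)(1+|z|)^2\big).
\]
In particular, $J-J_0$ and each of its derivatives tend uniformly to zero in these charts.
\end{lem}

\begin{proof}
By compactness, we may choose Darboux charts for $\omega$ about all points $x$, with $J=J_0$ at the origin, whose radii and derivative bounds are independent of $x$. In such a chart, $T^{0,1}$ is spanned near the origin by the vectors
\[
\frac{\partial}{\partial\bar z^j}+\sum_l\mu_{jl}\frac{\partial}{\partial z^l},\qquad
\mu_{jl}=\sum_m\big(a_{jlm}z^m+b_{jlm}\bar z^m\big)+\mbox{higher order terms}.
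\]
Compatibility with $\omega_0$ means that $\mu_{jl}=\mu_{lj}$.

Change coordinates by the time-one flow of a real homogeneous cubic Hamiltonian $H$. This adds a fixed non-zero multiple of $\partial^2H/\partial\bar z^j\partial\bar z^l$ to the linear part of $\mu_{jl}$. The components of $H$ of bidegrees $(1,2)$ and $(0,3)$ are arbitrary, so we can remove $a$ and the totally symmetric part of $b$. What remains of $b$ is a linear function of the quantities $b_{jlm}-b_{mlj}$, which are, up to a constant factor, the components of $N_J(x)$.

The first derivatives of $J$ at the origin are now bounded by $C|N_J(x)|_g$. The coefficients of $H$ are bounded independently of $x$, so the new charts still have uniform radii and derivative bounds. After dilating the coordinates by $\sqrt k$, Taylor's theorem gives
\begin{align*}
|J-J_0|&\leq Ck^{-1/2}|N_J(x)|_g|z|+C_Jk^{-1}|z|^2,\\
|\partial J|&\leq Ck^{-1/2}|N_J(x)|_g+C_Jk^{-1}|z|,
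\end{align*}
while the derivatives of order $m\geq2$ are bounded by $C_{J,m}k^{-m/2}$. The claim follows.
\end{proof}

In such a chart, choose a unitary trivialization of $L^k$ in which the connection form is $\frac14\sum(z^jd\bar z^j-\bar z^jdz^j)$. The section
\[
\gamma=e^{-|z|^2/4}
\]
is then $J_0$-holomorphic. Fix a cut-off function $\beta$ which equals $1$ on $[0,1/2]$ and is supported in $[0,1)$. Let $\gamma_x$ be the global section $\beta(k^{-1/6}|z|)\gamma$ of $L^k$. Lemma \ref{darboux} and \eqref{slow} show that, at any point $y$,
\begin{equation}\label{peak}
\gamma_x=O\big(e^{-d_k(x,y)^2/8}\big),\qquad
\dbar\gamma_x=O\big(e_k(y)\,e^{-d_k(x,y)^2/8}\big).
\end{equation}
Here the Gaussian absorbs all polynomial factors in $|z|$. It also makes the terms involving derivatives of $\beta$ smaller than any power of $k$.

\subsection{Uniform Transversality}

We will use Donaldson's local transversality theorem \cite[Theorem 20]{donaldson}, in the form given in \cite{auroux}:

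\begin{quote}
There is an integer $q$, depending only on $n$, with the following property. Let $0<\delta<1/2$, and put $\sigma=\delta(\log\delta^{-1})^{-q}$. If a complex-valued function $f$ on the ball of radius $11/10$ in $\CC^n$ satisfies $|f|\leq1$, $|\dbar f|\leq\sigma$ and $|\nabla\dbar f|\leq\sigma$, then there is a $w\in\CC$ with $|w|\leq\delta$ such that $|f-w|+|df|\geq\sigma$ on the unit ball.
\end{quote}

The next argument is Donaldson's. We include it because the universality of its constants is essential for Theorem \ref{yamabe}.

\begin{prop}\label{sections}
There are a universal constant $\eta>0$ and sections $\xi_k$ of $L^k$, for all large $k$, such that
\[
\xi_k=O(1),\qquad \dbar\xi_k=O(e_k),\qquad |\xi_k|+|\nabla\xi_k|\geq\eta .
\]
\end{prop}

\begin{proof}
Let $\Lambda$ be a maximal $\frac12$-separated subset of $(X,d_k)$. The unit coordinate balls $B_x$, $x\in\Lambda$, cover $X$. Since the charts of Lemma \ref{darboux} are asymptotically Euclidean, \eqref{peak} shows that every section
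\[
\sum_{x\in\Lambda}w_x\gamma_x,\qquad |w_x|\leq1,
\]
satisfies the first two estimates. It remains to choose the $w_x$.

Let $D$ be a large number, to be fixed below. For large $k$, each ball of radius $D$ contains at most $CD^{2n}$ points of $\Lambda$. We may therefore partition $\Lambda$ into $D$-separated sets $\Lambda_1,\ldots,\Lambda_\nu$, where $\nu\leq CD^{2n}$.

Write $T(\xi)=|\xi|+|\nabla\xi|$. Start with $\xi^0=0$ and $\eta_0=1/4$. Suppose that coefficients have been chosen on $\Lambda_1\cup\dots\cup\Lambda_{j-1}$, and that the resulting section $\xi^{j-1}$ satisfies $T\geq\eta_{j-1}$ on the corresponding balls.

For $x\in\Lambda_j$, the function $\xi^{j-1}/\gamma_x$ is universally bounded on the ball of radius $11/10$, and its standard $\dbar$-derivative is $O(e_k)$ there. Divide it by a universal constant, and apply the local theorem with $\delta$ a small universal multiple of $\eta_{j-1}$. For large $k$, this gives a $w_x$ with $|w_x|\leq c_1\eta_{j-1}$ such that
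\[
T(\xi^{j-1}+w_x\gamma_x)\geq2\eta_j\ \mbox{ on }B_x,\qquad
\eta_j:=c_2\,\eta_{j-1}\big(\log\eta_{j-1}^{-1}\big)^{-q}.
\]
We choose $c_1\leq1$ so small that $T(\sum_{x\in\Lambda_j}w_x\gamma_x)\leq\eta_{j-1}/2$ everywhere, and we may assume that $c_2\leq1/2$. Neither constant depends on $D$.

Put $\xi^j=\xi^{j-1}+\sum_{x\in\Lambda_j}w_x\gamma_x$. Then $T(\xi^j)\geq\eta_j$ on all the earlier balls. On a new ball $B_x$, the other points of $\Lambda_j$ change $T$ by at most $C\eta_{j-1}e^{-D^2/20}$. The induction can therefore be completed provided that
\begin{equation}\label{need}
Ce^{-D^2/20}\leq c_2\big(\log\eta_{j-1}^{-1}\big)^{-q},\qquad j=1,\ldots,\nu.
\end{equation}
Now $t_j=\log\eta_j^{-1}$ satisfies $t_j=t_{j-1}+q\log t_{j-1}-\log c_2$, so $t_j\leq C(1+j)^2$. The right-hand side of \eqref{need} is thus at least $cD^{-4nq}$, and \eqref{need} holds for a universal choice of $D$. The number of steps is then universally bounded, and $\xi_k=\xi^\nu$ has the required properties.
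\end{proof}

\subsection{Independence of Choices}

The sections just constructed form a Donaldson sequence. Auroux's uniqueness theorem allows us to substitute this sequence for any other.

\begin{lem}\label{unique}
Let $M_k$ and $M_k'$ arise from two Donaldson sequences, possibly for different almost-complex structures. For all large $k$, there is an orientation-preserving $\ZZ_p$-equivariant diffeomorphism $M_k\to M_k'$ which commutes up to homotopy with the projections to $X$.
\end{lem}

\begin{proof}
Call a sequence asymptotically holomorphic if it satisfies the first two inequalities defining a Donaldson sequence. Auroux \cite[Theorem 2]{auroux} proves the following. Given a path $J_t$, a path of uniformly asymptotically $J_t$-holomorphic sequences, and $\varepsilon>0$, one can perturb the sections by less than $\varepsilon$ in $C^1$, for all large $k$, so as to obtain a path of Donaldson sequences.

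Apply this to the path which scales the first sequence to zero, deforms $J$, and then scales up the second sequence. If $\varepsilon$ is small, the line segments joining the perturbed end-points to the original ones also consist of sections transverse to zero. The two sections of $L^{pk}$ are thus joined by a path of transverse sections, which we may take to be smooth. The equations $\zeta^{\otimes p}=\xi_t$ then define an equivariant isotopy of closed submanifolds of $L^k$.
\end{proof}

\section{The Geometry of the Covers}\label{cov}

From now on, $\xi=\xi_{pk}$ is the section supplied by Proposition \ref{sections}. Its estimates remain valid with respect to $g_k$, with constants depending on $p$. On any almost-complex manifold $(M,I)$, we put $d^cu=-\frac12du\circ I$, so that $dd^c=i\partial\dbar$ in the integrable case.

Let $\zeta$ be the tautological section of the pull-back of $L^k$ to its own total space. Then $M_k$ is the zero set of $\psi=\zeta^{\otimes p}-\xi$. Since $\xi$ is universally bounded, there is a universal $\kappa>0$ such that $\kappa|\zeta|^2\leq1/4$ on $M_k$. Set
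\[
\alpha=\frac i2\big(\zeta\,\overline{\nabla\zeta}-\bar\zeta\,\nabla\zeta\big),
\]
and consider the closed $2$-form
\begin{equation}\label{ambient}
\Omega=(p-1)(k\omega+\kappa\,d\alpha)
=(p-1)\Big[(1-\kappa|\zeta|^2)\,k\omega+i\kappa\,\nabla\zeta\wedge\overline{\nabla\zeta}\Big].
\end{equation}
On the region $\kappa|\zeta|^2<1/2$, this form is symplectic. It is compatible with the almost-complex structure given by $J$ on horizontal vectors and by $i$ on vertical vectors. Let $\tilde g$ be the associated metric, and define a function on $M_k$ by
\begin{equation}\label{potential}
F=(p-1)\kappa|\zeta|^2-\log\Big[(1-\kappa|\zeta|^2)^n\,|\nabla\psi|^2_{\tilde g}\Big].
\end{equation}

Recall that polar decomposition assigns a compatible almost-complex structure to any non-degenerate $2$-form and any metric. The assignment is smooth and natural, and it recovers the given structure when the form and metric are already compatible. The next proof shows that $\Omega$ is non-degenerate on $M_k$. We let $\hat J$ be the structure on $M_k$ obtained from the restrictions of $\Omega$ and $\tilde g$, and we put $\hat h=\Omega(\cdot,\hat J\cdot)$. All these objects are $\ZZ_p$-invariant. Since the normal bundle of $M_k$ is $\varpi^*L^{pk}$, adjunction gives \eqref{chern}.

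\begin{lem}\label{model}
There is a universal $R>0$ such that, for large $k$, each $y\in M_k$ is the center of a chart $B_R\subset\CC^n$ in which
\[
\Omega=\Omega^0+O(e),\qquad \hat J=J_0+O(e),\qquad F=F^0+O(e),
\]
where $e=e_k(\varpi(y))$. Here $\Omega^0$ and $F^0$ are $O(1)$, and $\Omega^0\geq c\,\omega_0$ is a $J_0$-K\"ahler form whose Ricci form is
\begin{equation}\label{ricci}
\rho(\Omega^0)=-\Omega^0+i\partial\dbar F^0.
\end{equation}
Moreover, the inverse image in $M_k$ of any $g_k$-ball of radius $1$ has $\hat h$-volume at most $C$.
\end{lem}

\begin{proof}
Use the chart of Lemma \ref{darboux} centered at $\varpi(y)$. On $|z|<3$, write $\zeta=w\gamma$ and $\xi=\tilde f\gamma^p$. Then $\tilde f=O(1)$, and its standard $\dbar$-derivative is $O(e)$. Solving the $\dbar$-equation in $L^2$ on this ball, and applying interior elliptic estimates, we find a holomorphic function $f$ with $f-\tilde f=O(e)$ on $|z|<2$. We will compare
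\[
M_k=\{w^p=\tilde f(z)\}\qquad\mbox{with}\qquad M^0=\{w^p=f(z)\}.
\]

Because $|\xi|+|\nabla\xi|\geq c$, the differential of $w^p-\tilde f$ at $y$ has norm at least $c$. Its anti-linear part is $O(e)$, so one of its $n+1$ holomorphic partial derivatives is universally bounded away from zero. By the implicit function theorem, in a neighborhood of $y$ of universal size, both $M_k$ and $M^0$ are graphs over a ball $B_R$ in the other $n$ coordinates. The graphing functions are $O(1)$ and differ by $O(e)$, and the second is holomorphic. This defines the chart. It also gives the volume bound, since $z$ and $w$ range over a universally bounded set above a unit ball.

The form \eqref{ambient} does not involve $J$. If we replace $J$ by $J_0$, it becomes a K\"ahler form in the holomorphic coordinates $(z,w)$. Let $\Omega^0$ be its restriction to $M^0$, and let $F^0$ be defined by \eqref{potential}, using $J_0$ and $\psi^0=(w^p-f)\gamma^p$. The two sets of data are obtained by the same smooth operations from inputs which differ by $O(e)$. This proves all the stated estimates.

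It remains to check \eqref{ricci}. Let $\theta$ be the nowhere-zero holomorphic $n$-form on $M^0$ defined by
\[
\theta\wedge d(w^p-f)=dz^1\wedge\dots\wedge dz^n\wedge dw.
\]
By \eqref{ambient}, the squared norm of the right-hand side is a constant times $(1-\kappa|\zeta|^2)^{-n}|\gamma|^{-2}$. Along $M^0$, we also have $|\nabla\psi^0|^2=|\gamma|^{2p}|d(w^p-f)|^2$. Hence
\[
|\theta|^2=\mbox{const}\cdot\frac{|\gamma|^{2p-2}}{(1-\kappa|\zeta|^2)^n\,|\nabla\psi^0|^2}.
\]
Now $\rho(\Omega^0)=i\partial\dbar\log|\theta|^2$ and $i\partial\dbar\log|\gamma|^2=-\omega_0$. In the model, we also have $d\alpha=i\partial\dbar|\zeta|^2$, so that
\[
(p-1)\omega_0=\Omega^0-(p-1)\kappa\, i\partial\dbar|\zeta|^2
\]
on $M^0$. Together, these identities yield \eqref{ricci}.
\end{proof}

In particular, the metrics $\hat h$ have uniformly bounded geometry. For any choice of base-points, a subsequence of $(M_k,\Omega,\hat J,F)$ converges smoothly, in the pointed Cheeger-Gromov sense, to a complete manifold with corresponding tensor fields. Since $e_k\to0$ uniformly, the limit is \emph{K\"ahler}. Each of its points is the center of a holomorphic chart of universal size, in which $\Omega\geq c\,\omega_0$ and all derivatives of $\Omega$ and $F$ are universally bounded. We call any such $(Z,\Omega,F)$ a \emph{limit space}.

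\section{The Monge-Amp\`ere Equation}\label{ma}

For a function $u$ on a Riemannian manifold, put
\[
Q(u)=|u|+|\nabla u|+|\nabla^2u|+|\nabla^3u|.
\]
The following is the a priori estimate of Cheng and Yau \cite{cy}. We recall the argument in order to identify what the constant depends on.

\begin{lem}\label{apriori}
There is a universal constant $A$ with the following property. Let $(Z,\Omega,F)$ be a limit space, and let $t\in[0,1]$. Suppose that $u\in C^\infty(Z)$ and each of its covariant derivatives are bounded, that $\Omega'=\Omega+i\partial\dbar u$ is positive, and that
\[
(\Omega')^n=e^{u+tF}\Omega^n .
\]
Then $Q(u)\leq A$.
\end{lem}

\begin{proof}
The hypotheses imply that $\Omega'$ is complete, with bounded curvature. The Omori-Yau maximum principle therefore holds for both metrics. Applied to $\pm u$, it gives $|u|\leq\sup|F|$, so the ratio of the two volume forms is universally bounded above and below.

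The second-order inequality of Aubin and Yau \cite{aubin,yau} has the form
\[
\tr_{\Omega'}i\partial\dbar\big(\log\tr_\Omega\Omega'-C_1u\big)\geq\tr_{\Omega'}\Omega-C_2,
\]
where $C_1$ and $C_2$ depend only on $n$ and on bounds for the curvature of $\Omega$ and for $i\partial\dbar F$. Along an Omori-Yau maximizing sequence for the function in parentheses, $\tr_{\Omega'}\Omega$ is therefore universally bounded. The volume bound then controls $\tr_\Omega\Omega'$ along this sequence, and hence everywhere. Thus $C^{-1}\Omega\leq\Omega'\leq C\Omega$. The interior $C^{2,\alpha}$ estimate for the complex Monge-Amp\`ere equation, followed by Schauder estimates in the holomorphic charts, now bounds $Q(u)$.
\end{proof}

We now return to $M_k$, and use $\hat J$ and $\hat h$ to define $d^c$ and $Q$. Write $\Omega_u=\Omega+dd^cu$, and let $\Omega_u^{1,1}$ be its $\hat J$-invariant part. Consider the equations
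\begin{equation}\label{path}
(\Omega_u^{1,1})^n=e^{u+tF}\Omega^n,\qquad\Omega_u^{1,1}>0,\qquad t\in[0,1].
\end{equation}

\begin{prop}\label{solve}
For all large $k$, equation \eqref{path} has a smooth $\ZZ_p$-invariant solution at $t=1$. In the charts of Lemma \ref{model}, this solution satisfies $u=O(1)$.
\end{prop}

\begin{proof}
First suppose that $u$ solves \eqref{path} for some $t$, and that $Q(u)\leq2A$. The eigenvalues of $\Omega_u^{1,1}$ with respect to $\Omega$ are universally bounded above, and their product is universally bounded below. The equation is therefore uniformly elliptic at $u$. The coefficients of the differentiated equation are universally bounded in $C^1$, so Schauder estimates and bootstrapping give
\begin{equation}\label{boot}
u=O(1),\qquad \Omega_u^{1,1}\geq c\,\Omega.
\end{equation}

We claim that, for large $k$, no solution of \eqref{path} has $\max Q(u)=2A$. Otherwise, there would be solutions $u_k$, for parameters $t_k$ and arbitrarily large $k$, attaining this maximum at points $y_k$. By \eqref{boot}, we could pass to a subsequence for which $t_k\to t$, the pointed manifolds $(M_k,y_k)$ converge to a limit space $(Z,y)$, and $u_k$ converges smoothly on compact sets. The limit function $u$ would satisfy the hypotheses of Lemma \ref{apriori}, but would have $Q(u)(y)=2A$. This proves the claim.

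Now fix a large $k$, and let $S$ be the set of $t\in[0,1]$ for which \eqref{path} has a smooth solution with $\max Q(u)<2A$. The solution $u=0$ shows that $0\in S$. The logarithm of the equation has linearization
\[
v\longmapsto\tr_{\Omega_u^{1,1}}(dd^cv)^{1,1}-v.
\]
This is a scalar elliptic operator with zeroth-order coefficient $-1$. It has index zero, and is injective by the maximum principle. The implicit function theorem in $C^{3,\alpha}$, together with elliptic regularity, therefore shows that $S$ is open. If $t$ is a limit point of $S$, the Schauder estimates give a solution at $t$ with $\max Q\leq2A$, and the claim makes this inequality strict. Hence $S$ is closed, and $S=[0,1]$.

Finally, solutions of \eqref{path} are unique. Indeed, if $u$ and $u'$ are solutions, then $\Omega_u^{1,1}\leq\Omega_{u'}^{1,1}$ at a maximum of $u-u'$, so that $u\leq u'$ there. The reverse inequality follows by symmetry. The solution is thus $\ZZ_p$-invariant.
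\end{proof}

\begin{proof}[Proof of Theorem \ref{pinch}]
By Lemma \ref{unique}, we may assume that the sections are those of Proposition \ref{sections} for the given $J$. Let $u$ be the solution just found, and set $\omega_k=\Omega+dd^cu$. This form is closed, and \eqref{ambient} shows that it has the stated cohomology class.

In a chart of Lemma \ref{model}, put $\Omega^1=\Omega^0+i\partial\dbar u$, using the standard complex structure. Since $u=O(1)$,
\[
\omega_k=\Omega^1+O(e),\qquad\Omega_u^{1,1}=\Omega^1+O(e).
\]
By \eqref{boot}, $\Omega^1$ is a uniformly positive K\"ahler form for large $k$. The forms $\Omega+t\,dd^cu$, $0\leq t\leq1$, all tame $\hat J$. Hence $\omega_k$ is symplectic, with first Chern class \eqref{chern}.

Let $I_k$ be obtained by polar decomposition from $\omega_k$ and the metric $\Omega_u^{1,1}(\cdot,\hat J\cdot)$, and let $h_k=\omega_k(\cdot,I_k\cdot)$. This almost-K\"ahler structure is $\ZZ_p$-invariant. In each chart, it differs by $O(e)$ from the K\"ahler structure $(\Omega^1,J_0)$. The bounds on curvature and injectivity radius follow, as does the estimate $\nabla I_k=O(e)$.

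Equation \eqref{path} at $t=1$ implies that
\[
\log\frac{(\Omega^1)^n}{(\Omega^0)^n}=u+F^0+O(e).
\]
Our $O$-notation includes derivatives, so \eqref{ricci} gives
\[
\rho(\Omega^1)=\rho(\Omega^0)-i\partial\dbar(u+F^0)+O(e)=-\Omega^1+O(e).
\]
The Ricci tensors of $h_k$ and $\Omega^1$ also differ by $O(e)$. We conclude that
\[
|r+h_k|+|\nabla I_k|\leq C\,e_k\circ\varpi
\]
everywhere on $M_k$, which proves \eqref{sup}.

To integrate this estimate, cover $X$ by the unit balls centered on a maximal $\frac12$-separated set $\Lambda$. The volume bound in Lemma \ref{model}, together with \eqref{slow}, yields
\[
\int_{M_k}(e_k\circ\varpi)^2d\mu\leq C\sum_{x\in\Lambda}e_k(x)^2\leq C\int_Xe_k^2\,d\mu_{g_k}=Ck^{n-1}\big(\N(J)+o(1)\big).
\]
This proves \eqref{ltwo}.
\end{proof}

\section{Yamabe Invariants}\label{yam}

We now specialize to $n=2$. By \eqref{chern} and the adjunction formula for $\Sigma_k$,
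\begin{align}
c_1^2(M_k)&=p\big(c_1(X)-(p-1)k\ell\big)^2,\label{square}\\
\chi(M_k)&=p\,\chi(X)+(p-1)\big(p^2k^2\ell^2-pk\,c_1(X)\cdot\ell\big).\nonumber
\end{align}
Both grow like positive multiples of $k^2$. Since
\[
1-b_1+b_+=\frac{\chi+\tau}{2}=\frac{c_1^2+\chi}{6},
\]
we have $b_+(M_k)>1$ for large $k$.

We will use three known results.
\begin{enumerate}
\item[(i)] If $M$ is a closed symplectic $4$-manifold with $b_+>1$, its canonical spin$^c$ structure has non-zero Seiberg-Witten invariant \cite{taubes}. Consequently, $M$ has no metric of positive scalar curvature \cite{witten}, and every metric on it satisfies $\int s^2d\mu\geq32\pi^2c_1^2(M)$ \cite{leb96}.
\item[(ii)] If a closed $4$-manifold has no metric of positive scalar curvature, then $\Y\leq0$, and $\Y^2$ is the infimum of $\int s^2d\mu$ over all metrics \cite{leb99}.
\item[(iii)] If $(X,\omega)$ is a closed symplectic manifold and $[\omega]$ is rational, then the infimum of $\N(J)$ over all compatible $J$ is zero \cite{evans}.
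\end{enumerate}

\begin{prop}\label{energy}
Let $\mathcal I_k$ be the infimum of $\int s^2d\mu$ over the $\ZZ_p$-invariant metrics on $M_k$. Then
\[
\mathcal I_k\leq32\pi^2c_1^2(M_k)+o(k).
\]
\end{prop}

\begin{proof}
Fix $J$, and consider the structures given by Theorem \ref{pinch}. Blair's formula \cite{blair} for a closed almost-K\"ahler $4$-manifold states that
\[
\int\Big(s+\frac12|\nabla\omega_k|^2\Big)d\mu=4\pi\,c_1(M_k)\cdot[\omega_k],
\]
where norms are chosen so that $|\omega_k|^2=2$. The volume is $[\omega_k]^2/2$. Since $s^2=(s+4)^2-8s-16$, it follows that
\[
\int s^2d\mu=\int\Big[(s+4)^2+4|\nabla\omega_k|^2\Big]d\mu-32\pi\,c_1(M_k)\cdot[\omega_k]-8[\omega_k]^2.
\]
By \eqref{chern}, $[\omega_k]=2\pi\big(\varpi^*c_1(X)-c_1(M_k)\big)$. The last two terms therefore add up to
\[
32\pi^2\big(c_1^2(M_k)-p\,c_1^2(X)\big).
\]
As $s+4$ is the trace of $r+h_k$, the remaining integral is controlled by \eqref{ltwo}. Hence
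\[
\limsup_{k\to\infty}\frac{\mathcal I_k-32\pi^2c_1^2(M_k)}{k}\leq C\,\N(J).
\]
Neither the left-hand side nor $C$ depends on $J$. The result now follows from (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{yamabe}]
By (i), (ii) and Proposition \ref{energy}, for large $k$ we have $\Y(M_k)<0$ and
\[
0\leq\Y(M_k)^2-32\pi^2c_1^2(M_k)\leq o(k).
\]
Divide by $|\Y(M_k)|+4\pi\sqrt{2c_1^2(M_k)}$, which is at least a positive multiple of $k$. This gives the first assertion. The second follows by expanding the square root of \eqref{square}.
\end{proof}

Because our metrics are invariant, they descend to $X$ as orbifold metrics of cone angle $2\pi/p$ along $\Sigma_k$. This shows that the orbifold scalar-curvature estimate of \cite{edges} is asymptotically sharp on every integral symplectic $4$-manifold.

\begin{cor}
The infimum of $\int_Xs^2d\mu$ over orbifold metrics of cone angle $2\pi/p$ along $\Sigma_k$ is
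\[
32\pi^2\Big(c_1(X)+\big(\tfrac1p-1\big)[\Sigma_k]\Big)^2+o(k).
\]
\end{cor}

\begin{proof}
The infimum is $\mathcal I_k/p$, and $[\Sigma_k]=pk\ell$. Now apply (i), Proposition \ref{energy} and \eqref{square}.
\end{proof}

The following examples, in which $n\geq2$ is again arbitrary, show how far the manifolds $M_k$ can be from having K\"ahler topology.

\begin{xpl}
Let $G$ be any finitely presented group. Gompf \cite{gompf} constructs a closed symplectic $4$-manifold with fundamental group $G$. After taking a product with $2$-spheres, and perturbing and rescaling the symplectic form, we obtain an integral $(X^{2n},\omega)$ with $\pi_1(X)\cong G$. Take $p=2$. We claim that $\pi_1(M_k)\cong G$ for large $k$.

The proof adapts the Lefschetz argument of \cite{donaldson}. Consider the proper function $\phi=\log|\zeta^{\otimes2}-\xi|^2$ on $L^k-M_k$. Its critical points are the points of the zero section at which $\log|\xi|^2$ is critical. At such a point, $|\partial\xi|=|\dbar\xi|=O(e_k)$, so uniform transversality forces $|\xi|\geq c$. In the coordinates used to prove Lemma \ref{model}, we therefore have
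\[
\log|\xi|^2=\log|f|^2-|z|^2+O(e_k)
\]
near this point. The Hessian of this function has negative trace on every complex line, and so has at least $n$ negative eigenvalues. Since
\[
\phi=\log|\xi|^2-2\,\mathrm{Re}\,(\zeta^{\otimes2}/\xi)+\mbox{terms of order }|\zeta|^4,
\]
the Hessian of $\phi$ has at least $n+1\geq3$ negative eigenvalues. This remains true for a Morse function obtained by a $C^2$-small, compactly supported perturbation. Thus $L^k\simeq X$ is obtained, up to homotopy, by attaching cells of dimension at least $3$ to $M_k$, and the claim follows.

Consequently, for every $G$ and every $\varepsilon>0$, there is a closed almost-K\"ahler $2n$-manifold with fundamental group $G$ on which
\[
|r+h|+|\nabla I|<\varepsilon,
\]
with bounds on curvature and injectivity radius that depend only on $n$. When $n=2$, Theorem \ref{yamabe} shows that \eqref{formula} can simultaneously be made to hold to within $\varepsilon$. Taking $G=\ZZ$ gives examples with $b_1=1$, which cannot be homotopy equivalent to closed K\"ahler manifolds.
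\end{xpl}

\begin{xpl}
Let $P$ be any closed connected oriented $2n$-manifold. Fine and Panov \cite{fpa} show that some closed symplectic $2n$-manifold $X$ admits a map of positive degree to $P$. We may again assume that the symplectic form is integral. Every $M_k$ then admits a map of positive degree to $P$.

By contrast, any map from a closed K\"ahler manifold to a closed real hyperbolic manifold is zero on rational homology in degrees above $2$ \cite{sampson,ct}. If $P$ is hyperbolic, the manifolds $M_k$ thus carry the nearly K\"ahler-Einstein metrics of Theorem \ref{pinch}, although they do not even receive a map of non-zero degree from a closed K\"ahler manifold.
\end{xpl}

\end{document}
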